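\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[text={0.75\paperwidth,0.75\paperheight}]{geometry}
\usepackage{titlesec}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{mainthm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{exs}[subsubsection]{Examples}
\newtheorem{rem}[subsubsection]{Remark}

\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{0.4em}{}[.]
\titlespacing*{\subsection}{0pt}{3.25ex plus 1ex minus .2ex}{0.4em}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Top}{\mathsf{Top}}
\newcommand{\PrOrd}{\mathsf{PrOrd}}
\newcommand{\cA}{\mathsf{A}}
\newcommand{\cC}{\mathsf{C}}
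\newcommand{\cK}{\mathsf{K}}
\newcommand{\Mons}[1]{\mathsf{Mon}(\Set_{#1})}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\two}{\mathsf{2}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\emph}

\begin{document}

\title{Productive classes of spaces as Kleisli monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of topological spaces that is closed under sums, quotients and finite products either consists of sums of connected spaces, or is the class of Kleisli monoids of a submonad of the filter monad defined by submeasures. It follows in ZFC that $\Top$ has no proper coreflective subcategory closed under products, and that it has one closed under countable products precisely when there is a submeasurable cardinal. We also show that every cartesian closed reflective subcategory of $\Top$ consists of indiscrete spaces.
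\end{abstract}

\section{Introduction}

Products of topological spaces do not preserve quotient maps. The spaces $X$ for which $(-)\times X$ does preserve them are the exponentiable ones, and they were determined by Day and Kelly \cite{DayKel}. To have function spaces for all objects, one usually passes to a coreflective subcategory of $\Top$, such as that of sequential or of compactly generated spaces. Sums and quotients are then unchanged, but products are not. Two old questions of categorical topology (see Herrlich and Hu\v{s}ek \cite{HerHus93}) ask whether this is unavoidable:

\begin{quote}
Is there a proper coreflective subcategory of $\Top$ that is closed under products?
\end{quote}

\begin{quote}
Is there a cartesian closed reflective subcategory of $\Top$ that contains a non-indiscrete space?
\end{quote}

We answer both in the negative. The first answer comes from a description of the coreflective subcategories that are closed under \emph{finite} products. By an observation of G\"ahler \cite{Gae}, $\Top$ is the category $\Mons{\mF}$ of Kleisli monoids of the filter monad $\mF$. Hofmann, Mynard and Seal \cite{HMS} extended the Day--Kelly theorem to $\Mons{\mT}$ for every lax monoidal powerset-enriched monad $\mT$. Within $\Top$, their hypotheses turn out to be forced by closure properties alone.

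\begin{mainthm}\label{thm:A}
Let $\cC$ be a class of spaces that is closed under sums, quotients and finite products, and that has a member which is not a sum of connected spaces.

Then $\cC$ is closed under subspaces, and $\cC=\Mons{\mT}$ for a unique lax monoidal powerset-enriched submonad $\mT$ of $\mF$. The submonads of this kind are exactly the monads $\mF_\Phi$ of filters that are complete with respect to a class $\Phi$ of submeasures.
\end{mainthm}

Some hypothesis on connectedness is needed, as the class of locally connected spaces shows. The main step is closure under subspaces, and its proof exploits the failure of exponentiability: every subspace of $X$ is a quotient of $Y\times Z$, where $Z$ is a fixed non-exponentiable space and $Y$ is glued from copies of $X$ and of a convergent sequence.

For an infinite regular cardinal $\kappa$, let $\Top_\kappa$ be the class of spaces in which every intersection of fewer than $\kappa$ open sets is open.

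\begin{mainthm}\label{thm:B}\mbox{}
\begin{enumerate}
\item The only coreflective subcategory of $\Top$ that is closed under products is $\Top$.
\item There is a proper coreflective subcategory of $\Top$ closed under countable products if and only if some powerset carries a non-zero Maharam submeasure that vanishes on finite sets.
\item If there is no inner model with a measurable cardinal, then the classes in Theorem \ref{thm:A} are exactly the classes $\Top_\kappa$.
\item Every cartesian closed reflective subcategory of $\Top$ consists of indiscrete spaces.
\end{enumerate}
\end{mainthm}

Statement (1) strengthens Kannan's theorem \cite{Kan} that no proper subcategory of $\Top$ is both reflective and coreflective. The closest earlier work is that of Dow and Watson \cite{DowWat} on the class generated by a convergent sequence under sums, quotients and finite products. They showed that this class can be proper if a measurable cardinal is consistent, and that a large cardinal is needed to make it proper. Their work gives (1) under an additional set-theoretic hypothesis; to our knowledge, no proof in ZFC was known. Theorem \ref{thm:countable} says exactly when their class is proper. The relevance of submeasures to the productivity of coreflective classes is known from work of Herrlich, Hu\v{s}ek and Balcar \cite{HerHus99,BalHus}, and in (2) it is the ``only if'' part that we claim as new. Statement (4) was known under additional hypotheses on the subcategory or its function spaces, see Brandenburg and Hu\v{s}ek \cite{BraHus} and \v{C}in\v{c}ura \cite{Cin90}.

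Kleisli monoids are recalled in \ref{ssec:Kleisli}, submonads of $\mF$ are discussed in \ref{ssec:submonads}, and $\mF_\Phi$ is defined in \ref{ssec:submeasures}. Theorem \ref{thm:A} is the conjunction of Theorems \ref{thm:hereditary} and \ref{thm:Birkhoff}. The four parts of Theorem \ref{thm:B} are proved in Section \ref{sec:App}, as Theorems \ref{thm:productive}, \ref{thm:countable}, \ref{thm:list} and \ref{thm:ccc}. The proof of the last one does not depend on Theorem \ref{thm:A}.

\section{Monads and submeasures}

We work in ZFC, and refer to \cite{AHS} for categorical notions and to \cite{Jech} for set theory. Subcategories are full and closed under isomorphisms. Products include the empty product.

\subsection{Coreflective classes}\label{ssec:corefl}

A \df{coreflective class} is a class $\cC$ of spaces that contains the one-point space and is closed under sums and quotients. These are the coreflective subcategories of $\Top$ other than $\{\varnothing\}$. A space that carries the final topology for a set of maps with domains in $\cC$ belongs to $\cC$. The coreflection $cX\in\cC$ of a space $X$ is the same set with a finer topology, and every continuous map $Y\to X$ with $Y\in\cC$ is continuous into $cX$. We call $\cC$ \df{finitely productive} if it is closed under finite topological products, and \df{hereditary} if it is closed under subspaces.

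We write $\two$ for the Sierpinski space, and $\fn(x)$ for the neighborhood filter of a point $x$. Filters may be improper. The \df{inverse image} of a filter $\fx$ on $X$ along $u:I\to X$ is
\[
u^{-1}\fx:=\{B\subseteq I\mid\exists A\in\fx\ (u^{-1}(A)\subseteq B)\}\ .
\]
For a filter $\ff$ on $I$, let $I_\ff$ be the space $I\sqcup\{\infty\}$ in which the points of $I$ are isolated and the neighborhoods of $\infty$ are the sets $A\cup\{\infty\}$ with $A\in\ff$. For every space $X$ there is a quotient map
\begin{equation}\label{eq:prime}\tag{$\ast$}
\textstyle\coprod_{x\in X}X_{\fn(x)}\longrightarrow X\ ,
\end{equation}
which on the summand indexed by $x$ is the identity on $X$ and sends $\infty$ to $x$. Indeed, the preimage of a set is open exactly when the set is a neighborhood of each of its points. The use of such spaces in the study of heredity is standard, see \cite{Cin01}.

\subsection{Kleisli monoids}\label{ssec:Kleisli}

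We follow \cite{HMS}. Let $\mT=(T,\mu,\eta)$ be a monad on $\Set$, and $\tau:\mP\to\mT$ a monad morphism from the powerset monad. Each $TX$ is then a complete lattice with supremum $\mu_X\cdot\tau_{TX}$. The monad is \df{powerset-enriched} if the Kleisli composition $g\circ h=\mu\cdot Tg\cdot h$ is monotone in both variables. A \df{$\mT$-monoid} is a set $X$ with a map $\alpha:X\to TX$ such that $\eta_X\le\alpha$ and $\alpha\circ\alpha\le\alpha$. A homomorphism $f:(X,\alpha)\to(Y,\beta)$ is a map with $Tf\cdot\alpha\le\beta\cdot f$. The resulting category is $\Mons{\mT}$.

For the filter monad $\mF$, the map $\tau_X$ sends a subset to its principal filter, and
\[
A\in\mu_X(\fX)\iff\{\fx\mid A\in\fx\}\in\fX\ .
\]
The order on $FX$ is reverse inclusion, so suprema are intersections. The $\mF$-monoids are the topological spaces, with $\alpha=\fn$.

\begin{lem}\label{lem:adjunction}
Let $\theta:\mS\to\mT$ be a morphism of powerset-enriched monads, that is, a monad morphism under $\mP$. Each $\theta_X$ has a right adjoint $\theta_X^\ast$, and the functor
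\[
\Mons{\mS}\to\Mons{\mT}\ ,\qquad(X,\alpha)\mapsto(X,\theta_X\cdot\alpha)
\]
has the right adjoint $(Y,\beta)\mapsto(Y,\theta_Y^\ast\cdot\beta)$.
\end{lem}

\begin{proof}
As a monad morphism under $\mP$, $\theta$ preserves suprema, units and Kleisli composition. Hence $\theta^\ast_X$ exists, and the displayed functor is well defined. For $\gamma=\theta_Y^\ast\cdot\beta$, one has $\theta_Y\cdot\eta_Y\le\beta$ and
\[
\theta_Y\cdot(\gamma\circ\gamma)=(\theta_Y\cdot\gamma)\circ(\theta_Y\cdot\gamma)\le\beta\circ\beta\le\beta\ ,
\]
so $(Y,\gamma)$ is an $\mS$-monoid. Finally, by naturality of $\theta$, a map $f:X\to Y$ satisfies $Tf\cdot\theta_X\cdot\alpha\le\beta\cdot f$ if and only if $Sf\cdot\alpha\le\gamma\cdot f$.
\end{proof}

\subsection{Lax monoidal submonads}\label{ssec:submonads}

The lax monoidal structure of $\mF$ sends filters $\fx$ on $X$ and $\fy$ on $Y$ to the filter $\fx\times\fy$ generated by the sets $A\times B$ with $A\in\fx$ and $B\in\fy$. A \df{lax monoidal powerset-enriched submonad} of $\mF$ is a submonad $\mT$ that contains all principal filters and is closed under these products. It inherits all the structure of $\mF$ considered in \cite{HMS}. We identify $\Mons{\mT}$ with the subcategory of $\Top$ formed by the spaces $X$ with $\fn(x)\in TX$ for all $x\in X$.

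\begin{prop}\label{prop:submonad}
Let $\mT$ be a lax monoidal powerset-enriched submonad of $\mF$. Then $\Mons{\mT}$ is a hereditary, finitely productive coreflective class that contains $\two$. A filter $\ff$ on $I$ lies in $TI$ if and only if $I_\ff\in\Mons{\mT}$. In particular, $\Mons{\mT}$ determines $\mT$.
\end{prop}

\begin{proof}
The class contains all finite spaces, since their neighborhood filters are principal. It is coreflective by Lemma \ref{lem:adjunction}, and finitely productive because $\fn(x,y)=\fn(x)\times\fn(y)$.

For a map $u:I\to X$, the Kleisli extension of $x\mapsto\tau_I(u^{-1}\{x\})$ sends $\fx\in TX$ to
\[
\big\{B\subseteq I\mid\{x\mid u^{-1}\{x\}\subseteq B\}\in\fx\big\}=u^{-1}\fx\ .
\]
Thus $\mT$ is closed under inverse images. This gives heredity, and shows that $I_\ff\in\Mons{\mT}$ implies $\ff\in TI$. Conversely, the filter $\fn(\infty)$ of $I_\ff$ is the supremum of $\eta(\infty)$ and the image of $\ff$, and the other neighborhood filters of $I_\ff$ are principal.
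\end{proof}

\subsection{Submeasures}\label{ssec:submeasures}

A \df{submeasure} on a set $I$ is a monotone map $\varphi:PI\to[0,\infty)$ with $\varphi(\varnothing)=0$ and $\varphi(J\cup K)\le\varphi(J)+\varphi(K)$. We call a filter $\fx$ on $X$ \df{$\varphi$-complete} if
\[
\big\{y\in X\mid\varphi\{i\in I\mid y\notin A_i\}<\eps\big\}\in\fx
\]
for every family $(A_i)_{i\in I}$ in $\fx$ and every $\eps>0$. For a class $\Phi$ of submeasures, possibly on different sets, let $F_\Phi X$ be the set of filters on $X$ that are $\varphi$-complete for all $\varphi\in\Phi$.

\begin{prop}\label{prop:FPhi}
The sets $F_\Phi X$ form a lax monoidal powerset-enriched submonad $\mF_\Phi$ of $\mF$.
\end{prop}

\begin{proof}
Fix a submeasure $\varphi\in\Phi$ on $I$. Principal filters are $\varphi$-complete since $\varphi(\varnothing)=0$. Images of $\varphi$-complete filters are $\varphi$-complete, as one sees by taking preimages of the sets $A_i$.

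Let $\fX\in F_\Phi F_\Phi X$, let $(A_i)_{i\in I}$ be a family in $\mu_X(\fX)$, and put $B=\{y\mid\varphi\{i\mid y\notin A_i\}<\eps\}$. Completeness of $\fX$ gives
\[
\sA:=\big\{\fx\in F_\Phi X\mid\varphi\{i\mid A_i\notin\fx\}<\eps/2\big\}\in\fX\ .
\]
Let $\fx\in\sA$. Replacing by $X$ those $A_i$ that are not in $\fx$, we obtain from completeness of $\fx$ that
\[
\big\{y\mid\varphi\{i\mid A_i\in\fx,\ y\notin A_i\}<\eps/2\big\}\in\fx\ .
\]
This set is contained in $B$ by subadditivity. So $B\in\fx$ for all $\fx\in\sA$, and $B\in\mu_X(\fX)$.

Finally, if $C_i\supseteq A_i\times B_i$ with $A_i\in\fx$ and $B_i\in\fy$, then
\[
\varphi\{i\mid(x,y)\notin C_i\}\le\varphi\{i\mid x\notin A_i\}+\varphi\{i\mid y\notin B_i\}\ .
\]
Hence $\fx\times\fy$ is $\varphi$-complete whenever $\fx$ and $\fy$ are.
\end{proof}

We write $\Top(\Phi)$ for $\Mons{\mF_\Phi}$, and $\Top(\varphi)$ when $\Phi=\{\varphi\}$.

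\begin{exs}\label{ex:complete}\mbox{}
\begin{enumerate}
\item Let $\varphi_I$ take the value $1$ on every non-empty subset of $I$. A filter is $\varphi_I$-complete when it is closed under $I$-indexed intersections. The submeasures $\varphi_I$ with $|I|<\kappa$ therefore define the monad of $\kappa$-complete filters and the class $\Top_\kappa$. In particular, $\Top_\omega=\Top$.
\item The class of all $\varphi_I$ defines $\mP$. Its monoids are the Alexandroff spaces, that is, the preordered sets.
\item If $\varphi$ is a countably additive probability measure on $PI$, then $\Top(\varphi)$ contains all sequential spaces (see Lemma \ref{lem:continuous}).
\end{enumerate}
\end{exs}

\section{Finite productivity}

\subsection{Subspaces are quotients of products}

Let $\kappa$ be an infinite regular cardinal. We use two test spaces,
\[
L_\kappa=\kappa\sqcup\{\infty\}\qquad\text{and}\qquad Z_\kappa=(\kappa\times\kappa)\sqcup\{\infty\}\ .
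\]
In both, all points other than $\infty$ are isolated. The basic neighborhoods of $\infty$ are the sets $[\alpha,\kappa)\cup\{\infty\}$ in $L_\kappa$, and $([\alpha,\kappa)\times\kappa)\cup\{\infty\}$ in $Z_\kappa$, for $\alpha<\kappa$. Thus $L_\omega$ is a convergent sequence. The space $Z_\omega$ is the \df{metric fan}, a countable metrizable space that is not locally compact.

\begin{lem}\label{lem:fan}
The space $Z_\kappa$ is a quotient of a sum of copies of $L_\kappa$.
\end{lem}

\begin{proof}
Let $G\subseteq Z_\kappa$ be a set that is not open. Then $\infty\in G$, and for each $\alpha<\kappa$ there is a point $g(\alpha)\in[\alpha,\kappa)\times\kappa$ outside $G$. With $g(\infty)=\infty$, this defines a continuous map $g:L_\kappa\to Z_\kappa$, and $g^{-1}(G)=\{\infty\}$ is not open. So the topology of $Z_\kappa$ is final for the continuous maps from $L_\kappa$, and these maps are jointly surjective.
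\end{proof}

\begin{lem}\label{lem:sequence}
Let $X$ be a space in which some intersection of clopen sets is not open, and let $\kappa$ be the least size of a family of clopen sets with this property. Then $\kappa$ is infinite and regular, and every coreflective class that contains $X$ contains $L_\kappa$.
\end{lem}

\begin{proof}
Let $(U_\alpha)_{\alpha<\kappa}$ be such a family. Clearly $\kappa$ is infinite. By minimality, $V_\beta=\bigcap_{\alpha<\beta}U_\alpha$ is clopen for all $\beta<\kappa$. Any cofinal family of the $V_\beta$ has the same intersection as the $U_\alpha$, so $\kappa$ is regular.

Let $h(x)$ be the least $\alpha$ with $x\notin U_\alpha$, or $\infty$ if there is none. The map $h:X\to L_\kappa$ is continuous, since $h^{-1}\{\beta\}=V_\beta\setminus U_\beta$ and $h^{-1}([\beta,\kappa)\cup\{\infty\})=V_\beta$. A subset of $L_\kappa$ that is not open has the form $L_\kappa\setminus B$ with $B\subseteq\kappa$ unbounded. Define a continuous map $g:L_\kappa\to L_\kappa$ by $g(\alpha)=\min(B\cap[\alpha,\kappa))$ and $g(\infty)=\infty$. Then
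\[
(g\cdot h)^{-1}(L_\kappa\setminus B)=\textstyle\bigcap_{\alpha<\kappa}U_\alpha
\]
is not open. So the topology of $L_\kappa$ is final for the continuous maps from $X$.
\end{proof}

The next construction is the central one. As in the classical examples of products that fail to preserve a quotient map \cite{Dow,Mic}, it uses a diagonal set in a product of two fans.

\begin{prop}\label{prop:key}
Let $X$ be a space, $x\in X$, $u:I\to X$ a map, and $\ff=u^{-1}\fn(x)$. For every infinite regular cardinal $\kappa$, there is a quotient map
\[
q:Y\times Z_\kappa\to I_\ff\ ,
\]
where $Y$ is a quotient of a sum of copies of $X$ and of $L_\kappa$.
\end{prop}

\begin{proof}
Take $\kappa$ copies of $X$ and identify all the copies of $x$ to a single point $o$. Write $[\alpha,y]$ for the image of the point $y$ of the $\alpha$-th copy. For each $(\alpha,i)\in\kappa\times I$, attach a copy of $L_\kappa$ by identifying its point $\infty$ with $[\alpha,u(i)]$, and write $(\alpha,i,\beta)$, $\beta<\kappa$, for its other points. Let $Y$ be the resulting quotient space. A set $G\subseteq Y$ is open if and only if
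\begin{enumerate}[label=(\alph*)]
\item $\{y\in X\mid[\alpha,y]\in G\}$ is open in $X$ for every $\alpha$, and
\item whenever $[\alpha,u(i)]\in G$, one has $(\alpha,i,\beta)\in G$ for all sufficiently large $\beta$.
\end{enumerate}
In particular, the points
\[
d(\alpha,i,\beta):=\big((\alpha,i,\beta),(\alpha,\beta)\big)
\]
are isolated in $Y\times Z_\kappa$. For $J\subseteq I$, put $D_J=\{d(\alpha,i,\beta)\mid i\in J,\ \alpha,\beta<\kappa\}$. We claim that
\begin{equation}\label{eq:claim}\tag{$\dagger$}
D_J\text{ is closed in }Y\times Z_\kappa\iff I\setminus J\in\ff\ .
\end{equation}

Suppose that $I\setminus J\notin\ff$, so that every neighborhood of $x$ meets $u(J)$. Let $G\times V$ be an open box around $(o,\infty)$, and choose $\alpha$ with $\{\alpha\}\times\kappa\subseteq V$. By (a), there is $i\in J$ with $[\alpha,u(i)]\in G$. By (b), there is $\beta$ with $(\alpha,i,\beta)\in G$. Then $d(\alpha,i,\beta)\in G\times V$. Hence $(o,\infty)$ lies in the closure of $D_J$, but not in $D_J$.

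Suppose now that $I\setminus J\in\ff$, and choose an open neighborhood $U$ of $x$ that misses $u(J)$. Let $(p,z)\notin D_J$. If $z=(\alpha,\beta)$, the set
\[
G=Y\setminus\{(\alpha,i,\beta)\mid i\in J\}
\]
satisfies (a) and (b), and $G\times\{z\}$ is a neighborhood of $(p,z)$ that misses $D_J$. If $z=\infty$, choose $\gamma<\kappa$ such that $p$ has the form $[\gamma,y]$ or $(\gamma,i,\beta)$, and put
\[
G=\{[\alpha,y]\mid\alpha=\gamma\text{ or }y\in U\}\cup\{(\alpha,i,\beta)\mid\alpha=\gamma\text{ or }u(i)\in U\}\ .
\]
Since $x\in U$, the set in (a) is $X$ for $\alpha=\gamma$ and $U$ otherwise. So $G$ satisfies (a) and (b), and it contains $p$. If $i\in J$ and $(\alpha,i,\beta)\in G$, then $\alpha=\gamma$. Therefore the neighborhood
\[
G\times\big(([\gamma+1,\kappa)\times\kappa)\cup\{\infty\}\big)
\]
of $(p,\infty)$ misses $D_J$. This proves \eqref{eq:claim}.

Let $q$ send $d(\alpha,i,\beta)$ to $i$, and every other point to $\infty$. This map is surjective. Each $J\subseteq I$ is open in $I_\ff$, and its preimage $D_J$ is open. The remaining subsets of $I_\ff$ have the form $I_\ff\setminus J$, and by \eqref{eq:claim} such a set is open if and only if its preimage is. Hence $q$ is a quotient map.
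\end{proof}

\begin{thm}\label{thm:hereditary}
Let $\cC$ be a finitely productive coreflective class with a member that is not a sum of connected spaces. Then $\cC$ is hereditary and contains $\two$.
\end{thm}

\begin{proof}
If all intersections of clopen sets in a space are open, then each point lies in a least clopen set. These sets are connected, and the space is their sum. So Lemma \ref{lem:sequence} applies to some member of $\cC$, and $L_\kappa\in\cC$ for some $\kappa$. Collapsing the isolated points of $L_\kappa$ gives $\two\in\cC$, and Lemma \ref{lem:fan} gives $Z_\kappa\in\cC$.

Let $u:A\to X$ be the inclusion of a subspace of $X\in\cC$. The neighborhood filter of a point $a$ in $A$ is $\ff=u^{-1}\fn(a)$, so $A_\ff\in\cC$ by Proposition \ref{prop:key}. Now \eqref{eq:prime} yields $A\in\cC$.
\end{proof}

\begin{rem}
The locally connected spaces, the locally path-connected spaces, and all sums of connected spaces form finitely productive coreflective classes that are not hereditary. We do not classify classes of this kind. None of them is closed under countable products, since the Cantor space is not a sum of connected spaces.
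\end{rem}

\subsection{Hereditary classes are defined by submeasures}

For a set $I$, we identify $\two^I$ with $PI$, topologized by the subbasic open sets $\{J\mid i\notin J\}$, $i\in I$. The submeasures attached to a class $\cC$ will be read off from the coreflections of these spaces, by the chaining argument of the Birkhoff--Kakutani metrization theorem.

\begin{lem}\label{lem:metrization}
Let $\cC$ be a finitely productive coreflective class with $\two\in\cC$, and let $R=c(\two^I)$.
\begin{enumerate}
\item Binary union $R\times R\to R$ is continuous, and the open sets of $R$ are down-closed for inclusion.
\item For every open neighborhood $\sU$ of $\varnothing$ in $R$, there is a submeasure $\varphi$ on $I$ with
\[
\{J\mid\varphi(J)<1/2\}\subseteq\sU\qquad\text{and}\qquad\cC\subseteq\Top(\varphi)\ .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Union is continuous as a map $R\times R\to\two^I$, and $R\times R\in\cC$, so it is continuous into $R$. If $J\subseteq K$, the map $\two\to\two^I$ that sends the open point to $J$ and the closed point to $K$ is continuous. It is then continuous into $R$, so every open set of $R$ that contains $K$ contains $J$.

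(2) By (1), we can choose open neighborhoods $\sU_0=PI$, $\sU_1=\sU$, $\sU_2,\dots$ of $\varnothing$ such that the union of any three members of $\sU_{n+1}$ lies in $\sU_n$. These neighborhoods decrease. The map $\rho(J)=\inf\{2^{-n}\mid J\in\sU_n\}$ is monotone, vanishes at $\varnothing$, and satisfies
\[
\rho(J_1\cup J_2\cup J_3)\le2\max\{\rho(J_1),\rho(J_2),\rho(J_3)\}\ .
\]
We claim that $\rho(J_1\cup\dots\cup J_m)\le2s$, where $s=\sum_k\rho(J_k)$. For $s=0$, apply the last inequality repeatedly. For $s>0$, choose $k$ such that the sums over the indices below $k$ and above $k$ are both at most $s/2$. By induction on $m$, $\rho$ is at most $s$ on the two corresponding unions. As $\rho(J_k)\le s$, the claim follows. Consequently
\[
\varphi(J):=\inf\big\{\textstyle\sum_{k=1}^m\rho(J_k)\mid m\ge1,\ J\subseteq J_1\cup\dots\cup J_m\big\}
\]
is a submeasure with $\rho/2\le\varphi\le\rho$. Hence $\varphi(J)<1/2$ implies $J\in\sU$, and each set $\{J\mid\varphi(J)<\eps\}$ is a neighborhood of $\varnothing$ in $R$.

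Let $X\in\cC$, and let $(A_i)_{i\in I}$ be neighborhoods of $x\in X$, which we may take to be open. The map $y\mapsto\{i\mid y\notin A_i\}$ is continuous into $\two^I$, hence into $R$, and it sends $x$ to $\varnothing$. The preimage of $\{J\mid\varphi(J)<\eps\}$ is therefore a neighborhood of $x$. This says that $\fn(x)$ is $\varphi$-complete.
\end{proof}

\begin{thm}\label{thm:Birkhoff}
For a class $\cC$ of spaces, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cC$ is a hereditary, finitely productive coreflective class that contains $\two$;
\item $\cC=\Top(\Phi)$ for a class $\Phi$ of submeasures;
\item $\cC=\Mons{\mT}$ for a lax monoidal powerset-enriched submonad $\mT$ of $\mF$.
\end{enumerate}
The submonad in \textup{(iii)} is unique, and equals $\mF_\Phi$ for any $\Phi$ as in \textup{(ii)}.
\end{thm}

\begin{proof}
Propositions \ref{prop:FPhi} and \ref{prop:submonad} give (ii)$\Rightarrow$(iii)$\Rightarrow$(i) and the last assertion. Assume (i), and let $\Phi$ be the class of all submeasures $\varphi$ with $\cC\subseteq\Top(\varphi)$. We must show that every $X\in\Top(\Phi)$ lies in $\cC$.

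Let $I$ be the set of open subsets of $X$, let $R=c(\two^I)$, and put $e(y)=\{U\in I\mid y\notin U\}$. We first show that $e:X\to R$ is continuous at each point $x$. Let $\sV$ be an open neighborhood of $e(x)$ in $R$. By Lemma \ref{lem:metrization}, the set $\sU=\{J\mid J\cup e(x)\in\sV\}$ is an open neighborhood of $\varnothing$, and it contains $\{J\mid\varphi(J)<1/2\}$ for some $\varphi\in\Phi$. Apply $\varphi$-completeness of $\fn(x)$ to the family given by $A_U=U$ if $x\in U$, and $A_U=X$ otherwise. It shows that
\[
N=\{y\in X\mid\varphi(e(y)\setminus e(x))<1/2\}
\]
is a neighborhood of $x$. For $y\in N$ we have $e(y)\cup e(x)\in\sV$, and so $e(y)\in\sV$ because $\sV$ is down-closed. Thus $e$ is continuous.

Every open $U\subseteq X$ is the preimage under $e$ of the open set $\{J\mid U\notin J\}$. Hence $X$ embeds into $R\times X_0$, where $X_0$ is the set $X$ with the indiscrete topology. The topology of $X_0$ is final for all maps from $\two$, so $X_0\in\cC$. It follows that $X\in\cC$.
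\end{proof}

\begin{rem}
For $\cC=\Mons{\mT}$ as above, the box product of \cite{HMS} is the topological product. The free $\mT$-algebra on one point is the Sierpinski space, which is initially dense. So Theorem 1.1 of \cite{HMS} applies to every class in Theorem \ref{thm:A}: a space $X$ is exponentiable in $\cC$ if and only if the convergence map $T[X,\two]\to[X,\two]$ defined there is a $\mT$-algebra structure.
\end{rem}

\section{Applications}\label{sec:App}

\subsection{Arbitrary products}

A coreflective class that is closed under products contains the Cantor space. By Theorem \ref{thm:hereditary}, it then contains all subspaces of products of Sierpinski and indiscrete spaces, so it is $\Top$. Proposition \ref{prop:key} gives a more precise statement, which also covers the categories of $T_0$, sober, Hausdorff and Tychonoff spaces. A \df{Cantor cube} is a power of the discrete space $\{0,1\}$.

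\begin{thm}\label{thm:productive}
Every topological space is a quotient of $Y\times Z_\omega$, for some zero-dimensional Hausdorff space $Y$ that is a quotient of a sum of Cantor cubes.

Consequently, let $\cA$ be a subcategory of $\Top$ that is closed under products and contains the zero-dimensional Hausdorff spaces. Then the only coreflective subcategory of $\cA$ that is closed under products is $\cA$.
\end{thm}

\begin{proof}
By \eqref{eq:prime}, and since $(-)\times Z_\omega$ preserves sums, it suffices to prove the first assertion for the spaces $I_\ff$. Define $u:I\to\{0,1\}^\ff$ by
\[
u(i)(A)=0\iff i\in A\ .
\]
Then $\ff=u^{-1}\fn(0)$, so Proposition \ref{prop:key} gives a quotient map $Y\times Z_\omega\to I_\ff$. As $L_\omega$ is a quotient of $\{0,1\}^\omega$, the space $Y$ is a quotient of a sum of Cantor cubes.

By (a) and (b) in the proof of that proposition, $Y$ is a $T_1$-space in which the points $(\alpha,i,\beta)$ are clopen. The wedge of Cantor cubes inside $Y$ has a base of clopen sets. Adding to such a set a tail of each sequence attached to one of its points gives a clopen subset of $Y$, and these sets form neighborhood bases at the points of the wedge. So $Y$ is zero-dimensional and Hausdorff.

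Let $\cC$ be coreflective in $\cA$ and closed under products. It contains the one-point space and is closed under the colimits that exist in $\cA$. Hence it contains every topological sum of its members that lies in $\cA$, and in particular all discrete spaces. The same holds for topological quotients, since a quotient map is the coequalizer of a pair of maps with discrete domain. Thus $\cC$ contains successively the Cantor cubes, $L_\omega$, $Z_\omega$, the spaces $Y$ and $Y\times Z_\omega$, and every space in $\cA$.
\end{proof}

\subsection{Countable and finite products}

Let $\kappa$ be an infinite regular cardinal. We call a submeasure $\varphi$ on $I$ \df{$\kappa$-continuous} if
\[
\inf_{\beta<\kappa}\varphi\{i\mid h(i)>\beta\}=0\qquad\text{for every }h:I\to\kappa\ .
\]
We call it \df{$\kappa$-exotic} if it is moreover non-zero and vanishes on all sets of size less than $\kappa$.

The $\omega$-continuous submeasures are the \df{Maharam submeasures}, those with $\varphi(J_n)\to0$ whenever the sets $J_n$ decrease to $\varnothing$. The existence of an $\omega$-exotic submeasure is the existence of an uncountable \df{submeasurable cardinal}, see \cite{BalHus}. Any measurable or real-valued measurable cardinal provides one.

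\begin{lem}\label{lem:continuous}
One has $L_\kappa\in\Top(\varphi)$ if and only if $\varphi$ is $\kappa$-continuous.
\end{lem}

\begin{proof}
Only the filter $\fn(\infty)$ needs to be tested, and only on basic neighborhoods $A_i=[h(i),\kappa)\cup\{\infty\}$. For $\beta<\kappa$, one has $\{i\mid\beta\notin A_i\}=\{i\mid h(i)>\beta\}$, and these sets decrease with $\beta$.
\end{proof}

\begin{prop}\label{prop:exotic}
There is a finitely productive coreflective class $\cC$ with $L_\kappa\in\cC\subsetneq\Top_\kappa$ if and only if there is a $\kappa$-exotic submeasure $\varphi$. In that case one can take $\cC=\Top_\kappa\cap\Top(\varphi)$.
\end{prop}

\begin{proof}
Let $\cC$ be such a class. As $L_\kappa$ is not a sum of connected spaces, Theorem \ref{thm:A} gives $\cC=\Top(\Phi)$ for some $\Phi$. So there are a submeasure $\psi\in\Phi$, on a set $I$ say, and a $\kappa$-complete filter $\fx$ that is not $\psi$-complete. Put
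\[
\varphi(J)=\inf\{\psi(J\setminus E)\mid E\subseteq I,\ |E|<\kappa\}\ .
\]
This is a submeasure that vanishes on sets of size less than $\kappa$. It is $\kappa$-continuous by Lemma \ref{lem:continuous}, since $\varphi\le\psi$. Suppose that $\varphi(I)=0$. Given $(A_i)_{i\in I}$ in $\fx$ and $\eps>0$, choose $E$ with $|E|<\kappa$ and $\psi(I\setminus E)<\eps$. Then
\[
\big\{y\mid\psi\{i\mid y\notin A_i\}<\eps\big\}\supseteq\textstyle\bigcap_{i\in E}A_i\in\fx\ ,
\]
so $\fx$ is $\psi$-complete, a contradiction. Hence $\varphi$ is $\kappa$-exotic.

Conversely, let $\varphi$ be a $\kappa$-exotic submeasure on $I$. The class $\Top_\kappa\cap\Top(\varphi)$ has the form $\Top(\Phi)$ by \ref{ex:complete}(1), and contains $L_\kappa$ by Lemma \ref{lem:continuous}. Let $\ff$ be the $\kappa$-complete filter on the set $PI$ with base
\[
\{J\subseteq I\mid J\cap E=\varnothing\}\qquad(E\subseteq I,\ |E|<\kappa)\ .
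\]
If $\ff$ were $\varphi$-complete, the family $A_i=\{J\mid i\notin J\}$ would give $\{J\mid\varphi(J)<\varphi(I)\}\in\ff$. This is impossible, because $\varphi(I\setminus E)=\varphi(I)$ whenever $|E|<\kappa$. By Proposition \ref{prop:submonad}, $(PI)_\ff$ lies in $\Top_\kappa$ but not in $\Top(\varphi)$.
\end{proof}

\begin{thm}\label{thm:countable}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item some coreflective class other than $\Top$ is closed under countable products;
\item some finitely productive coreflective class other than $\Top$ contains the convergent sequence $L_\omega$;
\item some powerset carries a non-zero Maharam submeasure that vanishes on finite sets.
\end{enumerate}
\end{thm}

\begin{proof}
Since $L_\omega$ is a quotient of the Cantor space, (i) implies (ii). Proposition \ref{prop:exotic} with $\kappa=\omega$ shows that (ii) implies (iii), and that $\Top(\varphi)\ne\Top$ for $\varphi$ as in (iii). It remains to see that $\Top(\varphi)$ is closed under countable products.

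Let $X_n\in\Top(\varphi)$ for $n<\omega$, and let $(A_i)_{i\in I}$ be neighborhoods of $x\in\prod_nX_n$. We may assume that $A_i=\prod_nA_{i,n}$, with $A_{i,n}=X_n$ for $n\ge h(i)$. Choose $m\ge1$ with $\varphi\{i\mid h(i)>m\}<\eps/2$. Then
\[
\varphi\{i\mid y\notin A_i\}<\eps/2+\textstyle\sum_{n<m}\varphi\{i\mid y_n\notin A_{i,n}\}\ ,
\]
and each term of the sum is less than $\eps/(2m)$ for all $y$ in a neighborhood of $x$.
\end{proof}

To exclude exotic submeasures, we use two results from set theory. If there is no inner model with a measurable cardinal, then:
\begin{itemize}
\item[(S)] No proper $\sigma$-ideal on a set contains all singletons and is $\omega_1$-saturated (Solovay \cite{Sol}, see also \cite[Chapters 10 and 22]{Jech}).
\item[(D)] For infinite cardinals $\kappa<\lambda$, every uniform ultrafilter on $\lambda$ is $(\omega,\kappa)$-regular: it contains a family $(B_\beta)_{\beta<\kappa}$ such that each point lies in $B_\beta$ for only finitely many $\beta$ (Donder \cite{Don}).
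\end{itemize}

\begin{thm}\label{thm:list}
The classes in Theorem \ref{thm:A} are exactly the classes $\Top_\kappa$ if and only if there is no $\kappa$-exotic submeasure for any infinite regular $\kappa$. This is the case if there is no inner model with a measurable cardinal.
\end{thm}

\begin{proof}
Each $\Top_\kappa$ contains $L_\kappa$, and so satisfies the hypotheses of Theorem \ref{thm:A}. Let $\cC$ be any class that satisfies them. Let $\kappa$ be least such that some $X\in\cC$ has open sets $(U_\alpha)_{\alpha<\kappa}$ whose intersection is not open, and take a non-interior point $x$ of this intersection. By Theorem \ref{thm:A} and Proposition \ref{prop:submonad}, $X_{\fn(x)}\in\cC$. In this space the sets $U_\alpha\cup\{\infty\}$ are clopen, and their intersection is not open. Lemma \ref{lem:sequence} and the minimality of $\kappa$ show that $\kappa$ is regular and that
\[
L_\kappa\in\cC\subseteq\Top_\kappa\ .
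\]
If there is no $\kappa$-exotic submeasure, then $\cC=\Top_\kappa$ by Proposition \ref{prop:exotic}. Conversely, a class with $L_\kappa\in\cC\subsetneq\Top_\kappa$ is not of the form $\Top_\lambda$, since $L_\kappa\in\Top_\lambda$ forces $\lambda\le\kappa$. This proves the equivalence.

Suppose now that there is no inner model with a measurable cardinal, and that $\varphi$ is a $\kappa$-exotic submeasure on $I$. Its null sets form a proper ideal that contains all sets of size less than $\kappa$.

Let $\kappa=\omega$. If $J$ is the union of null sets $J_n$, then $\varphi(J)\le\varphi(J\setminus\bigcup_{n<m}J_n)\to0$, so the null sets form a $\sigma$-ideal. For pairwise disjoint sets $K_n$, one has $\varphi(K_m)\le\varphi(\bigcup_{n\ge m}K_n)\to0$, so every disjoint family of non-null sets is countable. This contradicts (S).

Let $\kappa>\omega$, and take an ultrafilter that contains the complements of all null sets. As $\kappa$ has uncountable cofinality, for each $h:I\to\kappa$ some set $\{i\mid h(i)>\beta\}$ is null. So every map into $\kappa$ is bounded on a member of the ultrafilter. Restricting to a member of least size, we obtain a uniform ultrafilter with the same property on a cardinal $\lambda\ge\kappa$. The identity map excludes $\lambda=\kappa$. Take $(B_\beta)_{\beta<\kappa}$ as in (D), and let $h(i)$ be the largest $\beta$ with $i\in B_\beta$, or $0$ if there is none. Then $h\ge\beta$ on $B_\beta$, so $h$ is unbounded on every member of the ultrafilter, a contradiction.
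\end{proof}

In particular, the existence of a class as in Theorem \ref{thm:A} other than the $\Top_\kappa$ is equiconsistent with the existence of a measurable cardinal. So is each of the statements in Theorem \ref{thm:countable}.

\subsection{Cartesian closedness}

We turn to the second question of the Introduction. A reflective subcategory of $\Top$ need not contain the two-point discrete space, so the usual test spaces may be unavailable. We use instead the coproduct $N$ of countably many points, formed in the subcategory. The obstruction is that of Arens \cite{Are} for spaces that are not locally compact, applied to $N^\omega$. It requires no information on the topology of $N$, nor even that the category consist of spaces.

\begin{thm}\label{thm:ccc}
Let $\cK$ be a cartesian closed category with countable products and coproducts, and let $G:\cK\to\Top$ be a functor that preserves countable products. Then $GX$ is indiscrete for every object $X$.

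In particular, every cartesian closed reflective subcategory of $\Top$ consists of indiscrete spaces.
\end{thm}

\begin{proof}
Let $N=\coprod_{k<\omega}1$, and let $\bar k\in GN$ be the point determined by the $k$-th injection. Since
\[
\cK(Y,X^N)\cong\cK(N,X^Y)\cong\cK(Y,X)^\omega\ ,
\]
the evaluations at the injections make $X^N$ a product of $\omega$ copies of $X$. We may thus identify $G(X^N)$ with the space $(GX)^\omega$, in such a way that $G\ev(s,\bar k)=s_k$.

Let $Q=N^\omega$, with projections $\pi_n$, so that $GQ=(GN)^\omega$. The continuous maps
\[
r_n=G(X^{\pi_n}):(GX)^\omega\to G(X^Q)\qquad\text{and}\qquad e=G\ev:G(X^Q)\times(GN)^\omega\to GX
\]
satisfy $e(r_n(s),p)=G\ev(s,p_n)$, because $\ev\cdot(X^{\pi_n}\times1_Q)=\ev\cdot(1_{X^N}\times\pi_n)$ in $\cK$. Hence
\[
e(r_n(s),p)=s_k\qquad\text{whenever }p_n=\bar k\ .
\]

Let $a,b\in GX$, and let $U$ be an open neighborhood of $a$. The composite of the diagonal $X\to X^N$ with $X^{\pi_n}$ is the transpose of the projection $X\times Q\to X$. Therefore the point $f=r_n(a,a,\dots)$ does not depend on $n$. For $p=(\bar0,\bar0,\dots)$ we have $e(f,p)=a$. So there are a neighborhood $W$ of $f$ and a basic neighborhood $V$ of $p$ with $e(W\times V)\subseteq U$. Choose a coordinate $n$ that is not restricted by $V$.

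Let $s^k\in(GX)^\omega$ have the value $b$ at $k$, and $a$ elsewhere. The points $s^k$ converge to $(a,a,\dots)$, so $r_n(s^k)\in W$ for some $k$. Let $p'\in V$ be obtained from $p$ by changing its $n$-th coordinate to $\bar k$. Then
\[
b=e(r_n(s^k),p')\in U\ .
\]
Hence $GX$ is indiscrete. For the last assertion, a reflective subcategory of $\Top$ is complete and cocomplete, and its inclusion preserves products.
\end{proof}

\begin{exs}\mbox{}
\begin{enumerate}
\item Let $\theta:\mF\to\mT$ be a morphism of powerset-enriched monads. By Lemma \ref{lem:adjunction}, the functor $\Mons{\mT}\to\Top$ that sends $(X,\beta)$ to $(X,\theta_X^\ast\cdot\beta)$ preserves products. It therefore takes indiscrete values on every cartesian closed reflective subcategory of $\Mons{\mT}$. For the up-set monad of \cite{HMS}, $\theta^\ast_X$ sends an up-set to the filter it generates. So the members of a cartesian closed reflective category of interior spaces have no non-empty proper open subsets.
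\item The underlying-topology functor of uniform spaces preserves products. Hence every cartesian closed reflective category of uniform spaces consists of indiscrete spaces.
\end{enumerate}
\end{exs}

For completeness, we add the coreflective counterpart of Theorem \ref{thm:ccc}. It is a form of Dowker's argument \cite{Dow}; compare \cite{Her83}.

\begin{prop}
A finitely productive coreflective class $\cC$ that is cartesian closed consists of Alexandroff spaces.
\end{prop}

\begin{proof}
Colimits and finite products in $\cC$ are formed as in $\Top$, so a product of two quotient maps in $\cC$ is a quotient map. Suppose that $X\in\cC$, and that the set $\sN$ of open neighborhoods of some $x\in X$ has no least element. Let $Y_1$ and $Y_2$ be the wedges at $x$ of copies of $X$ indexed by $\sN$ and by $\sN^\sN$, respectively. Define $D\subseteq Y_1\times Y_2$ by letting its trace on the copy of $X\times X$ indexed by $(U,f)$ be
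\[
(X\setminus f(U))\times(X\setminus U)\ .
\]
All these traces are closed, so $D$ is closed. An open box around the base point is given by maps $g:\sN\to\sN$ and $h:\sN^\sN\to\sN$, and has the traces $g(U)\times h(f)$. Choose $f$ with $g(U)\not\subseteq f(U)$ for all $U$, and then choose $U$ with $h(f)\not\subseteq U$. The box meets $D$ in the copy indexed by $(U,f)$. So the base point lies in the closure of $D$ but not in $D$, a contradiction.
\end{proof}

Thus $\PrOrd\cong\Mons{\mP}$ is the largest cartesian closed subcategory of $\Top$ that is reflective or coreflective and has the usual finite products.

\end{document}
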